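\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\rot}[1]{\lceil #1\rfloor}

\begin{document}

\title{Colored paths in the associahedra via invariant regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\itshape Abstract.}
By a theorem of Whitney, the Four Color Theorem is a statement about
two triangulations of one polygon.  Bowlin and Brin attach a signed
graph to each path of diagonal flips between two triangulations.  They
show that the path carries a coloring exactly when the graph is
balanced, and that if the triangulations share no diagonal, then the
graph is connected and the coloring is unique.  We give a short proof
of this.  The point is that the triangles belonging to a component of
the graph cover a region of the polygon that no flip of the path can
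change.  The argument also determines the components for every path.
We add a short proof that every coloring using four colors is carried
by some path, and we show that moving a path across square faces of
the associahedron cannot change the unique coloring.

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main result of Bowlin and Brin
\cite{BB} on coloring planar maps by means of paths in the
associahedra.  Section \ref{Background} recalls the setting and the
earlier work, Section \ref{Current} says what we prove and what is new
in the proof, and Section \ref{InPaper} is a guide to the rest.

\subsection{Background}\label{Background}

\subsubsection{The setting}

Whitney \cite{Wh} proved that a triangulation of the sphere with no
separating triangle has a Hamiltonian circuit.  A standard consequence
\cite[Proposition 5.5]{BB} is that the Four Color Theorem (4CT) is
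equivalent to the statement that any two triangulations \(D\) and
\(R\) of a convex polygon have a common proper vertex 4-coloring.  The
pair \((D,R)\) is \emph{prime} if \(D\) and \(R\) share no diagonal,
which says that gluing them along the boundary creates no parallel
edges.

Triangulations, or their dual binary trees, are the vertices of an
associahedron.  Its edges are the diagonal flips, or dually the
rotations of trees.  One can try to color \((D,R)\) by walking from
\(D\) to \(R\) and looking for a coloring that stays proper all the
way.

\subsubsection{Previous work}

Kryuchkov \cite{Kr} and Eliahou \cite{El} expressed this in terms of
signs on the triangles, and conjectured that a suitable path always
exists.  Gravier and Payan \cite{GP} proved the conjecture equivalent
to the 4CT; an account in English is in \cite{BBVX}.  Carpentier
\cite{Ca} showed that a given path can be signed exactly when a
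certain graph, whose vertices are the flips, is bipartite.

Bowlin and Brin build from a path \(w\) a different graph
\(\Sigma(w)\), whose edges are the flips and carry signs.  They prove
that \(w\) carries a coloring if and only if \(\Sigma(w)\) is
balanced, they count these colorings by the components of
\(\Sigma(w)\), and they prove that \(\Sigma(w)\) is connected when the
ends of \(w\) form a prime pair.  So a successful path determines a
unique coloring of a prime map.  These are Theorems 11.1, 11.2 and
11.5 and Corollary 11.5.1 of \cite{BB}.  Most of the work is in
connectivity, which is proved by a simultaneous induction on two
families of statements.  One assigns subtrees to the components at
every stage of every prefix of \(w\).  The other controls which of
these subtrees are adjacent and which lies above which.

\subsection{On the current paper}\label{Current}

Theorem \ref{Main} contains all four of these statements, and its
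proof uses no result from \cite{BB} or elsewhere.  The induction is
replaced by one observation: the triangles in a component of
\(\Sigma(w)\) always cover the same part of the polygon.  This gives
more than connectivity.  For every path, balanced or not, the
components are the pieces cut out by the diagonals that are never
flipped.  Question 11.7 of \cite{BB} asks how the components are
related to the prime factors of a map, and this supplies an answer.

Several ingredients are not ours.  The balance criterion is proved as
in \cite{BB}, shortened by naming each triangle after its middle
vertex.  That naming is standard, and was used for signed flips by
Eliahou and Lecouvey \cite{EL}.  The relation between balance and
signs on vertices is Harary's \cite{Ha}.  The facts about signs and
colors in Section \ref{ColorSec} are known from \cite{El,GP}.  The
closest precedent we know for the invariant regions is
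\cite[Lemma 3.1]{BBVX}, where a similar invariance reduces flips
governed by a permutation of colors to the case of a single cycle.

There are two supplements.  To conclude that paths find all colorings
that use four colors, Bowlin and Brin quote the theorem of Gravier and
Payan.  We include a short proof of it.  It uses the familiar devices
of fans and ears (fans are used in the same way in the proof of
\cite[Theorem 2]{CP}), and we make no claim of priority for it.  We
also use regions to answer, for prime pairs, the question about square
equivalent paths in \cite[Section 11.5]{BB}.

\subsection{In the paper}\label{InPaper}

Section \ref{TreeSec} translates trees into triangulations, and
Section \ref{ColorSec} translates colors into signs.  The main theorem
is stated and proved in Section \ref{SignSec}.  Sections \ref{AllSec}
and \ref{SquareSec} hold the two supplements, and the main theorem
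depends on neither.

\section{Trees and triangulations}\label{TreeSec}

\subsection{Labels and flips}

Let \(P\) be a convex polygon with vertices \(0,1,\dots,n+1\) in
counterclockwise order, where \(n\ge1\).  The \emph{label} of a
triangle with vertices \(a<b<c\) is \(b\).  A triangulation of \(P\)
has exactly one triangle with each label \(1,\dots,n\).  Indeed, the
triangle on the side \(\{0,n+1\}\) has some label \(b\), and induction
applies to the polygons \(0,\dots,b\) and \(b,\dots,n+1\) that remain.

A \emph{flip} of the quadrilateral \(a<b<c<d\) exchanges, in either
direction, the two pairs of triangles
\[
\{abc,\ acd\}\quad\longleftrightarrow\quad\{abd,\ bcd\}.
\]
The diagonal that disappears is said to be \emph{flipped}.  Notice
that \emph{the two pairs cover the same quadrilateral and have the
same two labels}, namely \(b\) and \(c\).

A \emph{path} \(w\) from \(D\) to \(R\) is a sequence of
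triangulations \(D=T_0,\dots,T_k=R\), with repetitions allowed, in
which \(T_i\) comes from \(T_{i-1}\) by a flip.  We write \(Q_i\) for
the quadrilateral of this flip and \(b_i,c_i\) for its two labels.

\subsection{The dual view}\label{Dual}

This subsection serves only to match our language with that of
\cite{BB}.  The binary tree dual to a triangulation has its root on
the side \(\{0,n+1\}\), its \(j\)-th leaf on the side \(\{j-1,j\}\),
and an internal vertex in each triangle.  The vertex in the triangle
\(a<b<c\) has leaves \(a+1,\dots,b\) in its left subtree and leaves
\(b+1,\dots,c\) in its right subtree.  So it is the \(b\)-th internal
vertex in infix order.

Address the vertices of trees by words in \(0\) and \(1\).  The
rotation \(\rot u\) is the permutation of words given by
\[
u00x\mapsto u0x,\quad u0\mapsto u,\quad u01x\mapsto u10x,\quad
u\mapsto u1,\quad u1x\mapsto u11x,
\]
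with all other words fixed.  Its \emph{pivots} are \(u0\) and \(u\),
and those of its inverse are \(u\) and \(u1\).  A rotation or its
inverse applies to a tree when its pivots are internal vertices, and
it then flips the two triangles dual to the pivots.  The formula
preserves infix order.  Thus following an internal vertex through a
sequence of rotations is the same as following a label.

\section{Color}\label{ColorSec}

\subsection{Signs}

A \emph{sign assignment} is a function
\(\sigma:\{1,\dots,n\}\to\{+1,-1\}\), which gives signs to the
triangles through their labels.  A flip with labels \(b,c\) is
\emph{valid} for \(\sigma\) if \(\sigma(b)=\sigma(c)\).  It then
negates these two signs and keeps the others.  A path is \emph{valid}
for \(\sigma\) if, starting from \(\sigma\), each flip is valid in its
turn.

Colors are the elements of \(\Z_2\times\Z_2\), with the nonzero ones
called \(1,2,3\).  A coloring of the vertices of \(P\) is
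\emph{proper} on a triangulation if every edge has ends of different
colors.  Give each edge the sum of the colors of its ends.  Each
triangle then has edges colored \(1,2,3\).  Its sign is \(+1\) if they
occur in this order counterclockwise, and \(-1\) otherwise.

The edge colors form a proper edge 3-coloring of the dual tree, which
is the form used in \cite{BB}.  Conversely, such an edge coloring
determines vertex colors, one triangle at a time, up to an added
constant.  Every permutation of \(\Z_2\times\Z_2\) is affine, so the
two kinds of colorings correspond bijectively up to permutations of
the colors.

We will use the following fact.
\begin{itemize}
\item[(\(*\))] If two vertices of a triangle have given distinct
colors, then the two colors available to the third vertex produce
opposite signs.
\end{itemize}
This holds because changing the third color exchanges the colors of
two edges.

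\subsection{Colored flips}

\begin{lemma}\label{Quad}
Let \(abcd\) be a quadrilateral, listed counterclockwise, in which
\(abc\) and \(acd\) are properly colored.  These triangles have the
same sign if and only if \(b\) and \(d\) have different colors.  In
that case \(abd\) and \(bcd\) both have the other sign.
\end{lemma}

\begin{proof}
If \(d\) has the color of \(b\), then \(abc\) and \(acd\) show the
same colors in opposite cyclic orders, and their signs differ.
Otherwise \(d\) has the fourth color, and the signs agree by (\(*\)).
For the last claim, use (\(*\)) to compare \(abd\) with \(abc\), and
\(bcd\) with \(bca\).
\end{proof}

\begin{lemma}\label{Dict}
Taking signs gives a bijection from the proper colorings of \(D\), up
to permutations of the colors, to the pairs \(\pm\sigma\) of sign
assignments.  A path from \(D\) is valid for the signs of a coloring
if and only if that coloring is proper on every triangulation of the
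path.
\end{lemma}

\begin{proof}
Fix distinct colors for \(0\) and \(n+1\).  Working away from this
side, (\(*\)) shows that each \(\sigma\) comes from exactly one
coloring with these two values.  By Lemma \ref{Quad}, permuting colors
does not affect which adjacent triangles agree in sign, so it
preserves or negates \(\sigma\).  Exchanging the two colors not used
on \(0\) and \(n+1\) negates \(\sigma\), by (\(*\)).  This gives the
bijection.  The second claim is Lemma \ref{Quad} applied to one flip
after another.
\end{proof}

\section{Sign structures}\label{SignSec}

\subsection{The signed graph}

The \emph{sign structure} \(\Sigma(w)\) of a path \(w\) has vertices
\(1,\dots,n\) and, for each flip, an edge \(e_i\) joining \(b_i\) to
\(c_i\).  If \(d_i(j)\) is the number of edges among
\(e_1,\dots,e_{i-1}\) that meet \(j\), then the sign of \(e_i\) is
\[
\varepsilon_i=(-1)^{d_i(b_i)+d_i(c_i)}.
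\]
In \cite{BB} the ends of \(e_i\) are the pivots of the \(i\)-th
rotation, pulled back to the starting tree by the earlier rotations.
By Section \ref{Dual}, that is the same graph.

The graph is \emph{balanced} if the product of the signs along every
closed walk is \(+1\), and then \(w\) is called \emph{sign
consistent}.  A sign assignment \(\sigma\) is \emph{compatible} with
\(\Sigma(w)\) if \(\sigma(b_i)\sigma(c_i)=\varepsilon_i\) for all
\(i\).

The diagonals of \(D\) that \(w\) never flips cut \(P\) into smaller
polygons, which we call the \emph{pieces} of \(w\).

\subsection{The main theorem}

\begin{thm}\label{Main}
Let \(w\) be a path from \(D\) to \(R\), and let \(p\) be the number
of components of \(\Sigma(w)\).
\begin{enumerate}
\item The path \(w\) is valid for \(\sigma\) if and only if \(\sigma\)
is compatible with \(\Sigma(w)\).

\item Such a \(\sigma\) exists if and only if \(\Sigma(w)\) is
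balanced.  There are then \(2^p\) of them, and they give \(2^{p-1}\)
colorings of the pair \((D,R)\) up to permutations of the colors.

\item The vertex sets of the components of \(\Sigma(w)\) are the sets
of labels of the triangles in the pieces of \(w\).  Thus \(p-1\) is
the number of diagonals of \(D\) that are never flipped.

\item If \((D,R)\) is prime, then \(\Sigma(w)\) is connected.  If
\(w\) is also sign consistent, then it determines exactly one coloring
of \((D,R)\) up to permutations of the colors.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If the first \(i-1\) flips are valid, then they leave the label
\(j\) with the sign \((-1)^{d_i(j)}\sigma(j)\).  So the \(i\)-th flip
is valid exactly when \(\sigma(b_i)\sigma(c_i)=\varepsilon_i\).

(2) Multiplying these equations along a closed walk shows that balance
is necessary.  Given balance, choose freely the sign of one vertex in
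each component.  The equations propagate these choices along walks,
uniquely and without conflict.  This gives \(2^p\) assignments, which
form \(2^{p-1}\) pairs \(\pm\sigma\).  Now apply Lemma \ref{Dict}.

(3) Each flip takes place inside one piece and preserves the set of
labels there.  So no edge of \(\Sigma(w)\) joins labels from different
pieces.

Conversely, fix a component \(C\), and let \(U_i\) be the union of the
triangles of \(T_i\) whose labels lie in \(C\).  The \(i\)-th flip
replaces two triangles by two others with the same union and the same
labels.  These labels are joined by \(e_i\), so both or neither lie in
\(C\).  Hence
\[
U_0=U_1=\dots=U_k,
\]
and the interior of each \(Q_i\) lies inside this region or outside
it.  A diagonal of \(D\) with the region on only one side is therefore
never flipped.  So the region is a union of pieces, and by the
previous paragraph it is a single piece.

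(4) A diagonal of \(D\) that is never flipped belongs to \(R\).  A
prime pair has no such diagonal, so \(p=1\) by (3), and (2) finishes
the proof.
\end{proof}

\subsection{The vertex set}

Theorem 11.5 of \cite{BB} is stated for the smallest tree \(T\) whose
internal vertices include the ends of all the edges \(e_i\).  These
ends, as addresses, depend only on the word of rotations, and so do
the signs \(\varepsilon_i\).  The word is a path from \(T\): if the
first \(i-1\) rotations apply, then they carry the ends of \(e_i\) to
internal vertices, and these are the pivots of the \(i\)-th rotation.
So that theorem is the case \(D=T\) of Theorem \ref{Main}(4).

\subsection{Non-prime maps}

The prime factors of \((D,R)\) occupy the polygons cut out by all the
common diagonals.  By Theorem \ref{Main}(3), each component of
\(\Sigma(w)\) is a union of prime factors.  Two adjacent factors lie
in the same component exactly when \(w\) flips the diagonal between
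them at some time, later to restore it.

\section{Finding all colorings}\label{AllSec}

In this section a convex polygon is colored so that consecutive
vertices have different colors, and we call a triangulation
\emph{proper} if this coloring is proper on it.  The \emph{fan} at a
vertex \(v\) consists of all the diagonals from \(v\).  A
triangulation has an \emph{ear} at \(v\) if it contains the triangle
formed by \(v\) and its two neighbors.  With at least four vertices,
there are ears at two or more vertices, since the tree of adjacent
triangles has at least two ends.

\begin{lemma}\label{Exist}
If at least three colors occur, then there is a proper triangulation.
\end{lemma}

\begin{proof}
If some color occurs at only one vertex, take the fan there.
Otherwise choose a vertex whose neighbors have different colors.  One
exists, or two colors would alternate around the polygon.  Cutting off
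the ear at this vertex loses no color, and we finish by induction.
\end{proof}

\begin{thm}[Gravier and Payan]\label{GPthm}
If all four colors occur, then any two proper triangulations \(D\) and
\(R\) are joined by a path of proper triangulations.
\end{thm}

\begin{proof}
We induct on the number of vertices.  Suppose first that some color
occurs only at \(v\).  A proper triangulation other than the fan at
\(v\) has a triangle \(vxy\) in which \(xy\) is a diagonal.  Flipping
\(xy\) creates a diagonal from \(v\), so it keeps the triangulation
proper and raises the degree of \(v\).  Thus \(D\) and \(R\) are both
joined to the fan.

Now suppose that every color occurs at least twice, so that there are
at least eight vertices.  Cutting off an ear loses no color.  By
induction, any two proper triangulations with a common ear are joined.

Take ears of \(D\) at two vertices and ears of \(R\) at two vertices.
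The boundary of the polygon contains no 4-cycle, so \(D\) has an ear
at some \(u\) and \(R\) has an ear at some \(v\) with \(u\) and \(v\)
equal or nonadjacent.  If they are equal, we are done.  If not, cut
off both ears.  The two new sides have properly colored ends, and at
most one color is lost.  Lemma \ref{Exist} now gives a proper
triangulation of the original polygon with ears at both \(u\) and
\(v\).  It is joined to \(D\) and to \(R\).
\end{proof}

\begin{cor}
Every coloring of a pair \((D,R)\) that uses all four colors is
carried by a sign consistent path from \(D\) to \(R\).  The 4CT is
equivalent to the statement that every pair is joined by a sign
consistent path.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{GPthm}, Lemma \ref{Dict} and
Theorem \ref{Main}.  For the second, use the form of the 4CT recalled
in Section \ref{Background}.  A sign consistent path colors its pair
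by Theorem \ref{Main}(2).  Conversely, let \((D,R)\) have a coloring.
If \(n=1\), use the empty path.  If \(n\ge2\) and only three colors
occur, then some color is repeated, and we give one vertex of that
color the fourth color.  The first claim then applies.
\end{proof}

\section{Square equivalence}\label{SquareSec}

Two paths from \(D\) to \(R\) are \emph{square equivalent} if one can
be changed into the other by moves across square faces of the
associahedron, and by inserting or deleting a flip followed by its
inverse.  These moves come from the relations of the extension \(E\)
of Thompson's group \(F\) considered in \cite{BB}.  The question in
\cite[Section 11.5]{BB} is whether sign consistent paths that are
square equivalent lead to the same colorings.

Some hypothesis is needed.  In a quadrilateral the empty path gives
two colorings, while a flip followed by its inverse gives one.  For
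prime pairs the answer is yes, and less than square equivalence
suffices.

Call a quadrilateral \emph{odd} for a path if the path flips it an odd
number of times, counting both directions.  The boundary of a square
face flips each of two quadrilaterals twice.  So square equivalent
paths have the same odd quadrilaterals.

\begin{thm}
Let \((D,R)\) be prime.  Two sign consistent paths from \(D\) to \(R\)
with the same odd quadrilaterals determine the same coloring, up to
permutations of the colors.
\end{thm}

\begin{proof}
Let the paths be \(w\) and \(w'\), with colorings \(\kappa\) and
\(\kappa'\).  Say that a triangle on vertices of \(P\) is
\emph{marked} if both colorings are proper on it and they give it
opposite signs.  An odd quadrilateral is flipped by both paths, so it
has four colors under each coloring.  By Lemma \ref{Quad}, its four
triangles are all marked or all unmarked.

Fix a point \(x\) of \(P\) on no side or diagonal, and follow the
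triangle containing \(x\) along \(w\).  Each flip of a quadrilateral
\(Q\) containing \(x\) exchanges the same two triangles, namely the
two triangles of \(Q\) that contain \(x\).  An odd \(Q\) causes no
change between marked and unmarked, and any other \(Q\) causes an even
number of changes.  So the marked triangles of \(D\) and the marked
triangles of \(R\) cover the same region.

A diagonal of \(D\) with this region on only one side would lie in the
boundary of the region, and so would be a diagonal of \(R\) too.
Since the pair is prime, the region is empty or all of \(P\).  Thus
\(\kappa\) and \(\kappa'\) give \(D\) equal or opposite sign
assignments, and Lemma \ref{Dict} applies.
\end{proof}

\end{document}
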